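# Principal meshes on arbitrary closed surfaces and the critical exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every smooth closed surface in $\mathbb R^3$ can be approximated, with its tangent planes, by embedded principal binets whose combinatorics is any sufficiently fine subdivision of a prescribed quadrangulation. For the classical circular-conical meshes there is exactly one obstruction: a bipartite mesh must have equally many black and white vertices. An orthogonal parametrization that does not follow the curvature lines can be approximated in $C^1$ by principal meshes of size $h$ with error $h^{1/3}$, and no better. Likewise, $C^{1,1/3}$ is the exact threshold between flexibility and rigidity for smooth curvature line parametrizations.

## 1. Introduction

A smooth immersion $f(u,v)$ into $\mathbb R^3$ is *orthogonal* if $f_u\cdot f_v=0$ and *conjugate* if $\det(f_u,f_v,f_{uv})=0$. It is a *curvature line parametrization* if it is both. Umbilics are allowed.

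Following Affolter and Techter [1] (see also Dellinger [12]), a *principal binet* $b$ assigns a point of $\mathbb R^3$ to every vertex and every face of a quadrilateral mesh. The resulting primal and dual polyhedra must have planar faces, and every edge must be orthogonal to its dual edge. The binet is *circular-conical* if, in addition:

- the primal faces are inscribed in circles;
- each vertex $b(v)$ lies in the plane $\Pi_v$ of its dual face;
- the reflection exchanging adjacent vertices $b(v),b(v')$ exchanges $\Pi_v$ and $\Pi_{v'}$.

Such a binet contains all three classical discretizations: a circular mesh, a conical mesh and a principal contact element net [9, 16, 17].

### Previous results

Bobenko, Matthes and Suris [8] proved that curvature line parametrizations can be approximated locally by circular nets of mesh size $h$, with error $O(h)$ in all derivatives. Bobenko and Tsarev [10] obtained error $O(h^2)$ on a patch without umbilics. Closed examples are known in special classes, such as isothermic tori [15]. General shapes are treated by numerical optimization [6, 16]. The papers [1, 2] establish the Lie invariance and integrability of principal binets.

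I know of no existence theorem for general closed surfaces. The local theory does not give one, because curvature lines have singularities and generally do not close up.

### New results

Let $\Sigma\subset\mathbb R^3$ be a smooth closed connected surface with unit normal $\nu$. Let $Q$ be a quadrangulation of a closed surface $S$, with all valences at least 3. Let $Q_N$ be obtained by dividing each face into $N\times N$ squares. Call a quadrangulation *balanced* unless it is bipartite with colour classes of different sizes.

Let $G:S\to\Sigma$ be a homeomorphism, and use it to orient $S$. A binet on $Q_N$ *$\varepsilon$-approximates* $G$ if every primal and dual face is a strictly convex polygon with the following property. For each point $y$ of the corresponding face in $S$, the polygon lies within $\varepsilon$ of $G(y)$, and its oriented normal lies within $\varepsilon$ of $\nu(G(y))$.

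**Theorem A.** Let $\Sigma$, $Q$, $G$ and $\varepsilon>0$ be arbitrary.

1. For all large $N$, some principal binet on $Q_N$ $\varepsilon$-approximates $G$.
2. For all large $N$ such that $Q_N$ is balanced, it can be chosen circular-conical.
3. If $\varepsilon<\varepsilon_0(\Sigma)$, both polyhedra of any $\varepsilon$-approximating binet are embedded. If such a binet is circular-conical, then $Q_N$ is balanced.

For odd $N$, the mesh $Q_N$ is balanced exactly when $Q$ is. For even $N$, it is balanced exactly when $S$ is a torus. For example, every surface of genus zero is approximated by circular-conical meshes on the odd subdivisions of the cube. The even subdivisions require the more general binets of [1].

For a smooth immersion $f:[0,1]^2\to\mathbb R^3$ and a binet $b$ on the grid of mesh size $h=1/N$, define the $C^1$ error
$$e(b,f)=h^{-1}\max\big|(b-f)(d')-(b-f)(d)\big| .$$
The maximum is over primal and dual edges $dd'$, and $f$ is evaluated at vertices and face centres.

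**Theorem B.** If $f$ is orthogonal, then for all large $N$ there is a circular-conical binet with $e(b,f)\le Ch^{1/3}$. If $f$ is not conjugate, there is $c>0$ such that for all large $N$ every principal binet has $e(b,f)\ge ch^{1/3}$. The lower bound holds for all meshes with planar quadrilateral faces.

**Theorem C.** Let $0<\alpha\le1$. A smooth immersion $f:[0,1]^2\to\mathbb R^3$ is the uniform limit of a $C^{1,\alpha}$-bounded sequence of smooth curvature line parametrizations if and only if

- $f$ is orthogonal, when $\alpha\le 1/3$;
- $f$ is itself a curvature line parametrization, when $\alpha>1/3$.

Adjacent faces of our meshes may be coplanar. We do not claim the genericity conditions called "regularity" in [1].

### Method

We corrugate the surface with slope $\delta$ and solve a boundary value problem in blocks of bounded size. Relative to the corrugation, the boundary data have error $h/\delta$. The linearized problem has a four-dimensional cokernel. One obstruction vanishes identically, and quadratic terms overcome the other three at cost $\sqrt{h/\delta}$. Balancing the two costs gives $\delta=h^{1/3}$.

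Several ingredients have known origins:

- The coordinates in §2 are Ribaucour's classical parametrization.
- The use of a regular zero of the Hessian comes from control theory [5, Ch. 20].
- The cubic cancellation in §5 is in the spirit of Constantin, E and Titi [11].
- The angle count in §6.1 adapts the obstruction of Steinitz and Rivin for inscribed polyhedra [18, 20].
- Oscillating patterns of planar faces have been used numerically in [14].

## 2. Coordinates for principal meshes

A *flag* $(x,n,\ell)$ consists of a point $x$, a unit vector $n$, and a line $\ell$ through $x$ orthogonal to $n$. Two flags are *mirror* if $x\ne x'$ and the reflection in the bisector plane of $xx'$ exchanges them.

A *chart* is a positively oriented Cartesian coordinate system with any unit of length. Given $X,p\in\mathbb R^2$ and $\varphi\in\mathbb R$, let $T$ be the graph of $Y\mapsto\varphi+p\cdot(Y-X)$, and let $\sigma$ be the reflection in $T$. The *base flag* sits at $(X,0)$, with normal $-e_3$ and line at angle $\theta\in\mathbb R/\pi\mathbb Z$. Its image under $\sigma$ is the flag with coordinates $(X,p,\varphi,\theta)$. Explicitly,
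$$x=(X-zp,\;z),\qquad z=\frac{2\varphi}{1+|p|^2},\qquad n=\frac{(-2p,\;1-|p|^2)}{1+|p|^2}.\tag{1}$$
Every flag with $n\neq-e_3$ has unique coordinates. Along an edge, write $\Delta$ for the difference and $\mu$ for the average of the two endpoint values.

**Lemma 1.** (a) Two flags with $X\ne X'$ and $x\neq x'$ are mirror if and only if their base flags are mirror and
$$\Delta p\parallel\Delta X,\qquad \Delta\varphi=\mu p\cdot\Delta X.\tag{2}$$
(b) Let $X$ be a convex circular quadrilateral and $p$ a quadrilateral with parallel edges. Then $\sum\mu p\cdot\Delta X=0$. If four flags over $X$ are consecutively mirror and their points are not collinear, these points are concyclic.

*Proof.* (a) Let $\sigma_0$ be the reflection in the vertical bisector plane of $XX'$. Condition (2) says that $T$ and $T'$ meet this plane in the same line. Three reflections in planes through a line compose to a reflection. So $\sigma'\sigma_0\sigma$ is a reflection, and it exchanges the flags.

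Conversely, suppose a reflection $\sigma_1$ exchanges the flags. Its plane is not parallel to $T$, since $n'\ne-e_3$, so it meets $T$ in a line. Let $\sigma_0$ be the reflection in the vertical plane through that line. Then $\sigma_1\sigma\sigma_0$ is a reflection taking a base flag to the second flag. By uniqueness of coordinates it equals $\sigma'$, and the conditions follow.

(b) The four bisector reflections of $X$ compose to the identity. Transporting a vector $W$ by their linear parts therefore gives a quadrilateral parallel to $X$. Up to translation, these exhaust the two-dimensional space of parallel quadrilaterals. They satisfy $\mu W\cdot\Delta X=0$ on every edge, which proves the first claim.

The four reflections $\sigma'\sigma_0\sigma$ also compose to the identity. Hence their planes share an axis, and the four points lie on a circle around it. ∎

**Lemma 2.** Let $(x,\rho)$ be a mesh in $\mathbb R^3\times\mathbb R$ with planar faces, and let $(n,d)$ be a mesh with parallel edges. Suppose the faces of $x$ are strictly convex and each $n_v$ is transverse to the faces at $v$. Then $x$ extends to a principal binet whose dual face at $v$ lies in the plane $n_v\cdot y=d_v$.

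*Proof.* For a face $F$, the points $y$ at which $x_v\cdot y-\rho_v$ is independent of $v\in F$ form a line perpendicular to $F$. On this line, $n_v\cdot y-d_v$ is also independent of $v\in F$. Let $b(F)$ be its zero. If $F,F'$ share an edge, then $b(F)\cdot\Delta x=\Delta\rho=b(F')\cdot\Delta x$, so dual edges are orthogonal. ∎

For mirror flags with circular faces, Lemma 2 applies with $\rho=|x|^2/2$ and $d=n\cdot x$. Then $b(F)$ lies on the axis of the circle of $F$, and the binet is circular-conical.

## 3. Filling a cell

A *cell* is a rectangle $[0,m_1]\times[0,m_2]$ with integers $50\le m_i\le150$. We treat two settings together.

- **Discrete.** Functions live on lattice points. The operators $\partial_i$ and $\mu_i$ are the difference and average along edges in direction $i$, and integrals are sums. A *test function* vanishes on the boundary. Closeness is measured in the maximum norm.
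- **Smooth.** The operator $\partial_i$ is the derivative and $\mu_i$ is the identity. A *test function* is defined on the whole plane, or line, and supported in the cell, or side. Closeness is measured in $C^{2,2}$. Here $C^{k,l}$ is the Banach algebra of functions with continuous $\partial_1^i\partial_2^j$ for $i\le k$, $j\le l$.

In both settings $\int\alpha\,d\beta$ means $\int\mu\alpha\,\partial\beta$.

Put $U=(X^1,p^1)$ and $V=(X^2,p^2)$, regarded as column vectors. Consider the system
$$\begin{aligned}E_1&:=\partial_1V-\tan(\mu_1\theta)\,\partial_1U=0,\\ E_2&:=\partial_2U+\tan(\mu_2\theta)\,\partial_2V=0,\end{aligned}\qquad\quad \partial_i\varphi=\mu_ip\cdot\partial_iX.\tag{S}$$
It is invariant under multiplying $(p,\varphi)$ by a constant.

Near a rectangular lattice with $\theta=0$, the discrete system says exactly that adjacent flags are mirror, by Lemma 1(a). The faces of $X$ are then circular: the values of $\mu\theta$ on the two pairs of opposite edges have equal sums, so opposite angles add up to $\pi$. By Lemma 1(b), the faces of $x$ are circular too.

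In the smooth setting, (1) and $d\varphi=p\cdot dX$ give
$$dx=\sigma_*(dX-z\,dp,\,0),\qquad dn=-\frac{2\,\sigma_*(dp,0)}{1+|p|^2},$$
where $\sigma_*$ is the linear part of $\sigma$. So immersed solutions of (S) are curvature line parametrizations.

### The model

Let $I_0=[1,5]$, $I_1=[7,11]$ and $I_{-1}=[13,17]$. Fix a smooth function $a_0$ that is supported in $[5,25]$, is odd about $15$, and has constant slope $\kappa$ on $I_\kappa$.

On a side $[0,m]$ put $a(u)=a_0(u)-a_0(m-u)$, and define $A$ by $\partial A=\mu a$ and $A(0)=0$. Then $A$ is symmetric under reversal of the side and vanishes near both ends. The *model* is the following solution of (S):
$$U_0=(\lambda_1u,\,a(u)),\quad V_0=(\lambda_2v,\,a(v)),\quad\theta=0,\quad\varphi=\lambda_1A(u)+\lambda_2A(v).$$
We assume $\Lambda^{-1}\le\lambda_i\le\Lambda$. Constants in this section depend only on $\Lambda$.

**Lemma 3 (filling).** Let $\eta$ be small. Let $w=(U,V,\theta)$ and $\varphi$ be $\eta$-close to the model. Suppose they solve (S) on the boundary edges (discrete setting), or are smooth and solve (S) near the boundary (smooth setting). Then there is a solution on the whole cell that has the same boundary values and is $C\sqrt\eta$-close to the model. In the smooth setting it is $C^\infty$ and agrees with the data to infinite order on the boundary.

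*Proof.* We seek $w+y$ with $y$ in the space $\mathcal Y$ of test functions. Then $E=(E_1,E_2)$ takes values in a space $\mathcal Z$ of test functions. In the discrete setting these are functions on the interior edges. In the smooth setting, $\mathcal Y$ has regularity $C^{2,2}$ and $\mathcal Z$ has regularity $C^{1,2}\times C^{2,1}$.

Write $y=(U,V,\theta)$ for the perturbation. Then $E(w+y)=Ly+B(y)+r(y)$, where
$$Ly=(\partial_1V-\mu_1\theta\,\partial U_0,\ \ \partial_2U+\mu_2\theta\,\partial V_0),\qquad B(y)=(-\mu_1\theta\,\partial_1U,\ \ \mu_2\theta\,\partial_2V),$$
$$\|r(y)\|\le C(\eta+\|y\|^3),\qquad\|Dr(y)\|\le C(\eta+\|y\|^2).$$

*Step 1: the range of $L$.* For $g\in\mathcal Z$ define $M_1(v)=\int g_1\,du$ and $M_2(u)=\int g_2\,dv$. Define the $2\times2$ matrix
$$Kg=\int M_1\,dV_0^{\mathsf T}+\int dU_0\,M_2^{\mathsf T}.$$
For $g=Ly$ we have $M_1=-\int\theta\,dU_0$ and $M_2=\int\theta\,dV_0$. Hence $KL=0$.

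Conversely, let $Kg=0$. The vectors $(\lambda_i,1)$ and $(\lambda_i,-1)$ are independent. So there are $\mathbb R^2$-valued test functions $\zeta_i$, supported in $I_1\cup I_{-1}$, with $\int dU_0\,\zeta_1^{\mathsf T}=\int dV_0\,\zeta_2^{\mathsf T}=I$. In the smooth setting choose them smooth. Set
$$\theta=-\zeta_1(u)\cdot M_1(v)+\zeta_2(v)\cdot M_2(u)+\zeta_1(u)^{\mathsf T}\Big(\int M_1\,dV_0^{\mathsf T}\Big)\zeta_2(v).$$
Using $Kg=0$, we get $\int\theta\,dU_0=-M_1$ and $\int\theta\,dV_0=M_2$. Therefore the primitives
$$V=\partial_1^{-1}(g_1+\mu_1\theta\,\partial U_0),\qquad U=\partial_2^{-1}(g_2-\mu_2\theta\,\partial V_0)$$
are test functions. This defines a bounded right inverse $H:\ker K\to\mathcal Y$ of $L$.

*Step 2: the quadratic term.* For a test function $\alpha$ on $I_\kappa$ with mean zero, let $J\alpha$ be the test function with $\partial J\alpha=\mu\alpha$. The formulas
$$\theta=\alpha(u)\alpha(v),\quad V=J\alpha(u)\,\alpha(v)\,(\lambda_1,\kappa),\quad U=-\alpha(u)\,J\alpha(v)\,(\lambda_2,\kappa)$$
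define $y_\alpha\in\ker L$, supported in $I_\kappa^2$. Let $\beta$ be a second such function.

The form $\int\alpha\,d\beta$ is antisymmetric. Hence, for $g=B(y_\alpha+ty_\beta)$, the functions $M_1$ and $M_2$ equal $t(\int\alpha\,d\beta)(\alpha J\beta-\beta J\alpha)$ times $(\lambda_2,\kappa)$ and $(\lambda_1,\kappa)$ respectively. Thus
$$KB(y_\alpha+ty_\beta)=t\,q\,S_\kappa,\qquad S_\kappa=\begin{pmatrix}\lambda_1^2+\lambda_2^2&(\lambda_1+\lambda_2)\kappa\\(\lambda_1+\lambda_2)\kappa&2\kappa^2\end{pmatrix},$$
where $q=\int\alpha\,d\beta\cdot\int(\alpha J\beta-\beta J\alpha)$.

In the discrete setting take $\alpha=(0,1,-1,0,0)$ and $\beta=(0,0,1,-1,0)$, which gives $q=-1$. In the smooth setting take $\alpha=\psi'$ and $\beta=\psi''$ for a bump function $\psi$, which gives $q=-2\int(\psi'')^2\int(\psi')^2\neq0$.

Use translates $\alpha_\kappa,\beta_\kappa$ on the three intervals. For $t\in\mathbb R^3$ put $y(t)=\sum_\kappa(y_{\alpha_\kappa}+t_\kappa y_{\beta_\kappa})$. The three summands have disjoint supports, so
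$$KB(y(t))=q\sum_\kappa t_\kappa S_\kappa.\tag{3}$$
The matrices $S_{-1},S_0,S_1$ form a basis of the symmetric matrices.

*Step 3: solving up to one scalar.* Choose $g^*\in\mathcal Z$ with $Kg^*$ not symmetric. For example, take $g_2^*=0$ and $g_1^*=(0,\text{a nonnegative bump in }I_0^2)$. We look for $g\in\ker K$, $t\in\mathbb R^3$ and $\tau\in\mathbb R$ such that
$$y=s\,y(t)+s^2Hg\qquad\text{satisfies}\qquad E(w+y)=s^2\tau g^*.$$
After division by $s^2$ this reads
$$g+B(y(t))-\tau g^*=O(s+\eta/s^2),$$
where the error is estimated in $C^1$ on bounded sets of $(g,t,\tau)$.

By (3), the left side vanishes at $(g,t,\tau)=(-B(y(0)),0,0)$. Its derivative there is an isomorphism onto $\mathcal Z$, because $S_{-1},S_0,S_1,Kg^*$ form a basis of all $2\times2$ matrices. Take $s=C_1\sqrt\eta$, with $C_1$ large and then $\eta$ small. The inverse function theorem gives a solution with $\|y\|\le Cs$.

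*Step 4: $\tau=0$.* The circulation of $p\cdot dX$ around the cell vanishes, because $\varphi$ exists on the boundary. Let $U,V$ now denote the components of $w+y$. In the smooth setting, Stokes' theorem gives
$$0=\iint\det(\partial_1U,\partial_2U)+\det(\partial_1V,\partial_2V)=\iint\det(\partial_1U,E_2)+\det(E_1,\partial_2V).$$
Therefore
$$0=s^2\tau\,\big((Kg^*)_{12}-(Kg^*)_{21}+O(s)\big).\tag{4}$$

In the discrete setting, minus the circulation around a unit square is
$$\det(\mu_2\partial_1U,\mu_1\partial_2U)+\det(\mu_2\partial_1V,\mu_1\partial_2V).$$
By Lemma 1(b) this vanishes whenever $E$ vanishes on the four edges. On a single square, $E$ is a submersion at the model. By Hadamard's lemma the expression is therefore a linear combination of the components of $E$, with smooth coefficients. Linearizing shows that at the model this combination is $\det(\partial U_0,\mu_1E_2)+\det(\mu_2E_1,\partial V_0)$. Summing over the squares gives (4) again.

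So $\tau=0$ and $E=0$. The form $p\cdot dX$ is then closed, and integrating it extends $\varphi$.

*Step 5: smoothness.* In the smooth setting, $y$ is a fixed point of
$$y\longmapsto s\,y(t)-H\big(E(w)+[E(w+y)-E(w)-Ly]\big).$$
Pass to a slightly larger rectangle. Extend the first $E(w)$ by zero, extend $w$ smoothly inside the bracket, and define $H$ for all $g$ by the formulas of Step 1. On $C^{2,2}$ of the larger rectangle, the derivative of this map at $y$ is $O(s)$.

The map involves only derivatives, integrations along coordinate lines, and pointwise operations with smooth coefficients. A small translate of $y$ is therefore the fixed point of the same map with translated coefficients. By the implicit function theorem, this translate depends smoothly on the translation vector. Hence $y$ is $C^\infty$. Since it is supported in the cell, it vanishes to infinite order on the boundary. ∎

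**Lemma 4 (sides).** Data at the two ends of a side that are $\eta$-close to the model can be joined by a solution of (S) along the side that is $C\eta$-close to the model. In the smooth setting one may prescribe solutions on $[0,3]$ and $[m-3,m]$, and use any fixed $C^k$ norm.

*Proof.* Consider the side $v=0$. Interpolate the deviations of $U$ and $\theta$ from the model. Add $c\cdot\zeta_1$ to $\theta$, with $c\in\mathbb R^2$. Add $c'$ times a bump of integral one, supported in $I_1$, to $p^1$. Integrate (S) to obtain $V$ and $\varphi$.

At the model, the derivative of $(c,c')\mapsto(V(m),\varphi(m))$ is $\operatorname{diag}(1,1,\lambda_1)$. The inverse function theorem finishes the proof. ∎

### Gluing cells

Adding $(-1)^{u+v}\chi$ to $\theta$, with $\chi$ constant, preserves the mirror relation. Fix a small $\delta>0$. Call flags at some lattice points of a cell *$\eta$-standard* if, in some chart and for some $\chi$, the normalized coordinates
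$$\big(X,\ p/\delta,\ \varphi/\delta,\ \theta-(-1)^{u+v}\chi\big)$$
are $\eta$-close to a model.

**Proposition 5.** Let a mesh be tiled by cells meeting side to side. Suppose flags are given at all cell corners, and consecutively mirror flags are given along some sides. Suppose the given flags in each cell are $\eta$-standard, with $\eta$ and $\delta$ small. Then they extend to mirror flags on the whole mesh, with circular faces, that are $C\sqrt\eta$-standard in each cell.

*Proof.* Fill each missing side by Lemma 4, in the chart of one adjacent cell. We check that the side is $C\eta$-standard for the other cell.

Both charts see an endpoint at height $O(\delta\eta)$, with normal $e_3+O(\delta\eta)$. So they differ by a similarity preserving the horizontal plane, followed by a rigid motion of size $O(\delta\eta)$. The similarity matches the two model sides up to $O(\eta)$, because it matches their end flags and $A$ is symmetric. The rigid motion changes normalized coordinates by $O(\eta)$.

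Now apply Lemmas 1 and 3 in each cell. ∎

By (1) and Lemma 2, the resulting circular-conical binet is, in the chart of each cell, within $C(\delta+\sqrt\eta)$ of the vertices and face centres of a planar rectangular lattice.

For large $N$, divide $[0,N]$ symmetrically into intervals of lengths $50,\dots,50,m,50,\dots,50$, with $50\le m<150$. This tiles both the $N\times N$ grid and $Q_N$ by cells.

## 4. Flexibility in Theorems B and C

Let $f$ be orthogonal, and magnify domain and target by $N$. At each cell corner take the point of the surface, its normal, and the line in direction $f_u$.

In a chart adapted to one corner of a cell, the four corner flags have the coordinates of a flat rectangle up to $O(h)$. With
$$\delta=h^{1/3},\qquad\eta=Ch/\delta=Ch^{2/3},$$
they are $\eta$-standard. Proposition 5 gives $e(b,f)\le C(\delta+\sqrt\eta)\le Ch^{1/3}$. This is the upper bound in Theorem B.

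For Theorem C we first construct a smooth solution within distance 1 of the sides of the cells. Near each corner $c$, use the first-order Taylor polynomial of $f$. Consider a horizontal side from $c$ to $c'$, and put $\lambda=|f_v(c')|$.

For $1\le u\le2$, stay in the tangent plane at $c$ and change the transverse speed from $|f_v(c)|$ to $\lambda$. To do this, use the curves $y=v\,k(x)$ and their orthogonal trajectories, where $k$ interpolates between the two speeds and is constant near the ends. This is a change of size $O(h)$.

Next join the two ends along $v=0$ by Lemma 4. With $t^\perp=(-\sin\theta(u),\cos\theta(u))$, extend the result for $u\ge2$ by
$$X(u,v)=X(u)+\lambda v\,t^\perp,\qquad\varphi(u,v)=\varphi(u)+\lambda v\,p(u)\cdot t^\perp,$$
keeping $p$ and $\theta$ independent of $v$. This solves (S) and agrees with the planar pieces at both ends. Treat vertical sides in the same way.

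As in Proposition 5, these strips are $C\eta$-close to the model in the normalized coordinates of every adjacent cell. Extend them into each cell with a cutoff and apply Lemma 3. The pieces glue to a smooth curvature line parametrization $f_N$. In the original scale,
$$\|f_N-f\|_{C^1}\le Ch^{1/3},\qquad\|f_N-f\|_{C^2}\le Ch^{-2/3}.$$
By interpolation, $f_N$ is bounded in $C^{1,1/3}$.

Conversely, a $C^{1,\alpha}$-bounded sequence that converges uniformly also converges in $C^1$, so its limit is orthogonal. This proves Theorem C for $\alpha\le1/3$.

## 5. Rigidity in Theorems B and C

Suppose $f$ is not conjugate at some interior point. After an affine change of $\mathbb R^3$, there is a neighbourhood on which $f_u,f_v$ are within $1/10$ of $e_1,e_2$ and
$$\tau=\det(f_u,f_v,f_{uv})/\det(f_u,f_v,e_3)$$
does not vanish. We work in this neighbourhood.

Let $x$ be a smooth conjugate net, or a mesh of size $h$ with planar faces. Assume that its first derivatives, or edge difference quotients, are within $1/10$ of those of $f$. Let $\omega(r)$ be their largest oscillation on a square of side $4r$. We use the scales $r=r_0,r_0/2,\dots$, ending at $h$ in the discrete case, and put
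$$W=\sum_r\omega(r)\,r^{-1/3}.$$

For a square $q$, take the difference quotients of $x$ along its bottom and left sides, together with $e_3$. Let $\xi_q^1,\xi_q^2,z_q$ be the dual basis. Define
$$D(q)=z_q(\square_qx),$$
where $\square_q$ is the mixed second difference over the corners of $q$. Let $S_r(q)$ be the sum of $D$ over the squares of side $r$ tiling $q$. Let $m(r)$ be the supremum of $|D|$ over squares of side $r$.

**Lemma 6.** If $r_0^{1/3}W$ is sufficiently small, every square $q$ of side $l$ tiled by $r_0$-squares satisfies
$$|S_{r_0}(q)|\le C\big(l\,r_0^{2/3}W^2+l^2W^3\big).$$

*Proof.* First compare a square $q$ of side $2r$ with its four quarters $q_k$. Rescale so that $r=1$, and write $\omega,m$ for $\omega(r),m(r)$.

In the coordinates $(\xi^1,\xi^2,z)$ of $q$, the nine points are $(i,j,0)+O(\omega)$ for $0\le i,j\le2$. Moreover $z=0$ at $(0,0)$, $(2,0)$ and $(0,2)$. For each quarter, let $\Delta_1$ and $\Delta_2$ be the differences along its bottom and left sides. Then
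$$D(q_k)=\square z-\Delta_1z\,\square\xi^1-\Delta_2z\,\square\xi^2+O(\omega^3).\tag{5}$$
In particular $\square z=O(\omega^2+m)$, so $\Delta_1z$ is independent of the row up to this error. On the bottom row it equals $-\frac12\Delta_1^2z$ on the left and $+\frac12\Delta_1^2z$ on the right. Hence
$$\sum_k\Delta_1z\,\square\xi^1=\tfrac12\Big[\Delta_1^2z\;\Delta_1^2\xi^1\Big]_{\rm bottom}^{\rm top}+O(\omega^3+\omega m).$$
The same holds in the other direction. Also $\sum_k\square z=D(q)$. Summing (5) and undoing the scaling gives
$$D(q)-\sum_kD(q_k)=P({\rm top})-P({\rm bottom})+P({\rm right})-P({\rm left})+O(r\omega^3+\omega m).$$
Here, for a side in direction $i$,
$$P=\frac1{2r}\,z(\Delta_i^2x)\,\xi^i(\Delta_i^2x)=O(r\omega^2).$$

The dual bases of adjacent squares differ by $O(\omega)$. So the terms $P$ on interior sides cancel up to $O(r\omega^3)$. For a square of side $l$ tiled by $2r$-squares we obtain
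$$|S_{2r}-S_r|\le Cl\,\omega(r)^2+Cl^2\Big(\frac{\omega(r)^3}{r}+\frac{\omega(r)m(r)}{r^2}\Big).$$

In the discrete case $S_h=0$. In the smooth case $S_r\to0$ by conjugacy. In both cases $M=\sup_r m(r)r^{-5/3}$ is finite. Summing over the scales below $r$ gives
$$|S_r|\le Cl\,r^{2/3}W^2+Cl^2(W^3+WM).\tag{6}$$
Taking $l=r$ yields $M\le CW^2+Cr_0^{1/3}W(W^2+M)$, and therefore $M\le CW^2$. Substitute this into (6). ∎

For $f$ itself, $S_{r_0}(q)\to\iint_q\tau\ne0$ as $r_0\to0$. We contradict this in both settings.

*Theorem C for $\alpha>1/3$.* A $C^{1,\alpha}$-bounded sequence of conjugate nets has $W\le Cr_0^{\alpha-1/3}$ uniformly. If it converges to $f$, pass to the limit in Lemma 6 and then let $r_0\to0$. This gives $\iint_q\tau=0$. The converse implication uses the constant sequence.

*The lower bound in Theorem B.* Suppose meshes with planar faces have error $e=o(h^{1/3})$ along a subsequence. Then $\omega(r)\le2e+Cr$. Choose $r_0=2^jh$ comparable to $h^{1/6}$. Then
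$$W\le C(eh^{-1/3}+r_0^{2/3})\to0.$$
On each $r_0$-square, the values of $D$ for $x$ and $f$ differ by $O(er_0)=o(r_0^2)$. Apply Lemma 6 to lattice squares converging to a fixed square $q$. Again $\iint_q\tau=0$.

This proves Theorems B and C. ∎

## 6. Closed surfaces

### 6.1 Embeddedness and the obstruction

For small $\varepsilon$, the nearest point projection to $\Sigma$ is an orientation-preserving embedding on every face. On either polyhedron it is therefore a branched covering. It is homotopic to $G$, so it has degree one and is a homeomorphism. Thus both polyhedra are embedded.

It follows that the face angles at a vertex $v$, projected to the nearby tangent plane of $\Sigma$, sum to $2\pi$. The sum is a multiple of $2\pi$ and varies continuously as we tilt the plane. So the same holds for projection to $\Pi_v$.

Now let the binet be circular-conical. An edge $e$ of a face $F$ cuts off an arc of the circumcircle of $F$. At an endpoint $v$, project the edge and the tangent of this arc to $\Pi_v$, and let $\alpha(e,F)$ be the angle between them. By the reflection symmetry, $\alpha(e,F)$ is the same at both endpoints.

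At each corner of $F$, the two angles $\alpha$ and the projected face angle sum to $\pi$. If the mesh is bipartite, sum this over all corners at black vertices:
$$\sum_{e,F}\alpha(e,F)+2\pi\,\#\{\text{black vertices}\}=\pi\,\#\{\text{edges}\}.$$
The same identity holds for white vertices. This proves Theorem A(3).

### 6.2 An almost orthogonal parametrization

Regard the faces of $Q$ as unit squares. Then $S$ is a Riemann surface, with local coordinate $(u+iv)^{4/k}$ at a vertex of valence $k$. Call a vertex *irregular* if $k\ne4$. The *special points* are the irregular vertices and one further point $o$, at position $(\frac14,\frac14)$ in some face.

**Lemma 7.** There is $\Lambda$ such that for every $\eta>0$ there is a diffeomorphism $f:S\to\Sigma$, within $\varepsilon/2$ of $G$, with the following properties. It is conformal near the special points. Elsewhere the angle between $f_u$ and $f_v$ is within $\eta$ of $\pi/2$, and $\Lambda^{-1}\le|f_u|/|f_v|\le\Lambda$.

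*Proof.* Approximate $G$ by a diffeomorphism $f$. Make it conformal near the special points by isotopies in small discs. In the diagonal coordinates $s=u+v$, $t=u-v$, orthogonality means $|f_s|=|f_t|$.

We use one-dimensional convex integration [13, Ch. 17] in the following form. Let $\psi$ map a coordinate box to $\mathbb R^2$. Let $\mathcal R$ be an open subset of the box times $\mathbb R^2$, with connected fibres $\mathcal R_y$. Suppose $\psi_s(y)\in\operatorname{conv}\mathcal R_y$ everywhere, and $\mathcal R$ has a continuous section equal to $\psi_s$ near the boundary. Then $\psi$ can be modified away from the boundary so that $\psi_s(y)\in\mathcal R_y$, with arbitrarily small changes in $\psi$ and $\psi_t$.

Apply this to $\psi=\mathrm{id}$ and
$$\mathcal R_y=\Big\{Y:\ \big||df_y(Y)|-L(y)\big|<\eta',\quad\det(Y,\partial_t)>\tfrac12\det(\partial_s,\partial_t)\Big\}.$$
Here $L$ is continuous, $L>|f_s|-\eta'$ everywhere, and $L$ is within $\eta'$ of $|f_s|$ near the boundary. The fibres are thickened arcs. If $\partial_s\notin\mathcal R_y$, the line through $\partial_s$ parallel to $\partial_t$ meets $\mathcal R_y$ on both sides of $\partial_s$. A multiple of $\partial_s$ provides the section.

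The resulting $\psi$ has Jacobian greater than $1/3$ and is the identity near the boundary, so it is a diffeomorphism. Replacing $f$ by $f\circ\psi$ makes $|f_s|$ approximately $L$ and leaves $|f_t|$ approximately unchanged.

Cover the set where $f$ is not conformal by finitely many boxes avoiding the special points. Using a partition of unity, raise both diagonal lengths to the larger of their original values, in two steps per box. Choose each tolerance much smaller than the next. The number of steps does not depend on $\eta$. So the lengths are bounded above, and the Jacobian below, independently of $\eta$. This gives $\Lambda$. ∎

We now choose parameters in the following order: $\eta$ small; $f$ from Lemma 7; a large multiple $R\ge1/\eta$ of 50; $\delta$ small; and $N$ large. Constants in $O(\cdot)$ do not depend on these choices, and $o(1)$ refers to $N\to\infty$. From now on, $(u,v)$ are local coordinates in which the vertices of $Q_N$ are the integer points.

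### 6.3 Phases

Let $(\epsilon_1,\epsilon_2)$ be the orthonormal frame given by the polar decomposition of $df$. At a vertex, a tangent vector $Y^1\epsilon_1+Y^2\epsilon_2$ has *phase vector* $((-1)^uY^1,(-1)^vY^2)$. Accordingly, a tangent line at angle $\theta$ has *phase* $(-1)^{u+v}\theta$.

Under changes of lattice coordinates, phase vectors transform by constant signed permutation matrices. So they lie in a flat plane bundle $\mathcal P$ over the complement of the irregular vertices. This bundle depends only on $Q$ and the parity of $N$. It is orientable exactly when $Q_N$ is bipartite.

A *phase field* is a smooth section of the projectivization of $\mathcal P$, defined away from the special points, that depends only on the polar angle near them. Given a phase field, assign to each cell corner $c$ the flag with point $f(c)$, normal $\nu(f(c))$, and the prescribed phase.

Consider a cell at lattice distance at least $R/2$ from the special points. Relative to the size of its image, $f$ is affine up to $O(1/R)+o(1)$, and $\Sigma$ is flat up to $o(1)$. The phase varies by $O(1/R)+o(1)$. So the corner flags are $C\eta$-standard for large $N$.

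### 6.4 The core at an irregular vertex

Let the vertex have valence $k$, and put $\gamma=4/k\in(0,2)$. We use the discrete power function $Z^\gamma:\mathbb Z_{\ge0}^2\to\mathbb C$ and the following facts.

- Its faces are non-overlapping kites with two opposite right angles. It maps the axes to the rays at angles $0$ and $\gamma\pi/2$, and it is symmetric in their bisector (Agafonov and Bobenko [4], Agafonov [3]).
- For $c=u+iv$, one has $Z^\gamma(c)=C_\gamma c^\gamma(1+O(|c|^{-2}))$ with $C_\gamma>0$ (Bobenko and Its [7, Theorem 1]).

The *core* consists of the $k$ squares $[0,R]^2$ around the vertex. Use a chart whose horizontal plane is tangent to $\Sigma$ at the image of the vertex. Scale it so that in each sector, up to rotation, $f(c)\to(R/\gamma)(c/R)^\gamma$ as $N\to\infty$.

Define $X$ on the core by $k$ rotated copies of $Z^\gamma$, scaled to match this limit. Near the boundary of the core, $X$ differs from the limit by $O(1/R)$, and its edge lengths are comparable to 1. Each kite is circular and contains its circumcentre in its interior. So the dual faces formed by the circumcentres are strictly convex.

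**The coordinates $p$ and $\varphi$.** On every cell side in the outer boundary of a sector, prescribe $\Delta p$ as $\Delta a$ times the unit edge vector. A parallel quadrilateral is determined by two adjacent sides, so this determines a parallel mesh in the sector.

The ratios $\Delta p/\Delta X$ are symmetric in the bisector. Hence they agree on the two axes, and the sectors fit together. By Lemma 1(b) we can integrate (2) to get $\varphi$. Normalize $p$ and $\varphi$ to vanish at one boundary corner.

Transport one line from the centre by the edge reflections to define $\theta$. The coordinates $(X,\delta p,\delta\varphi,\theta)$ give mirror flags with circular faces on the core. As $\delta\to0$, their binet tends to the planar one.

**Matching heights and normals.** Along a boundary side starting at a corner $c$, with approximate direction $t$ and edge length $\lambda$, we have
$$p=p(c)+a\,t+O(1/R),\qquad\varphi=\varphi(c)+p(c)\cdot(X-X(c))+\lambda A+O(1/R).$$
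Two boundary corners $c,c'$ at distance $l$ are joined by $O(l)$ sides. Therefore
$$p(c')-p(c)=O(l/R),\qquad\varphi(c')-\varphi(c)-p(c)\cdot(X(c')-X(c))=O(l^2/R).$$
By Whitney's extension theorem [19, Ch. VI], these values and gradients are interpolated by a function $\Phi$ with $\operatorname{Lip}\nabla\Phi=O(1/R)$. On the scale $R$ we have $\Phi=O(R)$ and $\nabla\Phi=O(1)$. So we can cut $\Phi$ off to vanish outside the images of the squares $[0,2R]^2$, keeping the Lipschitz bound.

At the corners in these larger squares that lie outside the core, replace the point and normal of §6.3 by those with coordinates
$$X=(R/\gamma)(c/R)^\gamma,\qquad(p,\varphi)=\delta\,(\nabla\Phi,\Phi)(X).$$
In each affected cell, the normalized coordinates are within $O(1/R)+o(1)$ of a model, apart from an affine function added to $\varphi$ and its gradient added to $p$. By (1), tilting and vertically shifting the chart removes this affine function, with normalized error at most $C(R)\delta$. So these cells are $C\eta$-standard, provided the phases match.

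**Matching phases.** Along the boundary of the core, the phase changes by $O(1/R)$ per edge. We determine its homotopy class.

In one sector, let $\psi_e$ be the real-valued direction angle of the edge $e$, with $\pi/2$ subtracted for edges in the $v$-direction. Since the faces are convex and circular, the equations $\theta+\theta'=2\psi_e$ on all edges have a real solution. It represents the transported lines.

The function $\psi$ is constant on each axis. So $\theta$ takes one and the same value at all even vertices of both axes. Consequently, *the lines at the even vertices have winding number zero around the core*. This homotopy class does not depend on $R$.

Call a phase field *admissible* if it has this class at every irregular vertex. Its difference from the phase on the boundary of the core then lifts to a bounded real function with Lipschitz constant $O(1/R)$. Extend this difference radially and cut it off at distance $2R$. This makes the phases match, and keeps their variation on each cell $O(1/R)$.

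### 6.5 Proof of Theorem A(2)

We claim that if $Q_N$ is balanced, there is an admissible phase field with no singularity at $o$.

Suppose first that $Q_N$ is bipartite, with $n_\bullet$ black and $n_\circ$ white vertices. A phase field is then an ordinary line field. It gives the lines at black vertices, and its mirror image in the coordinate directions gives the lines at white vertices.

The coordinate directions have index $1-k/4$ at a vertex of valence $k$. So admissibility requires index $0$ at black irregular vertices and index $2-k/2$ at white ones. Euler's formula gives
$$\chi(S)-\sum_{\rm white}(2-k/2)=n_\bullet-n_\circ.\tag{7}$$
A line field with prescribed indices exists whenever they sum to $\chi(S)$. This proves the claim in the balanced bipartite case.

Now suppose that $Q_N$ is not bipartite. Let $S'$ be the complement of the cores. Transporting unit vectors instead of lines lifts the boundary phases to a section of the unit circle bundle of $\mathcal P$ over $\partial S'$. The obstruction to extending it lies in
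$$H^2(S',\partial S';\mathbb Z^{\rm tw})\cong H_0(S';\mathbb Z^{\rm tw})=\mathbb Z/2,$$
where the coefficients are twisted by the orientations of $\mathcal P$. Projectivization has degree two on the fibres, so it doubles the obstruction. Thus the boundary phases extend, and the claim follows.

Apply Proposition 5 outside the cores, and then Lemma 2 on the whole mesh. We obtain a circular-conical binet on $Q_N$.

Outside the cores, its faces are within $O(\delta+\sqrt\eta)+o(1)$ of rectangles tangent to $\Sigma$, relative to their size. Inside the cores, they are arbitrarily close to the convex planar faces of §6.4. All points are within $o(1)$ of their images under $f$. Hence the binet $\varepsilon$-approximates $G$. ∎

### 6.6 Proof of Theorem A(1)

It remains to treat the unbalanced case. Take a cell corner nearest to $o$ as origin, and call its colour black. By (7), there is an admissible phase field with index $j=n_\bullet-n_\circ$ at $o$. The integer $j$ depends only on $Q$ and the parity of $N$. We absorb it in one more core, $[-R,R]^2$, which will not be circular-conical.

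Use a tangent chart in which $f(u,v)\to(u,v,0)$. At the cell corners $c$ on the boundary of this core, take the flags with coordinates $(c,0,0,j\arg c)$. They are symmetric in both coordinate axes. Join them by Lemma 4 in the first quadrant, with error $O(1/R)$, and reflect. The normalized coordinates of these sides do not depend on $\delta$.

Match the phases as in §6.4, and construct the mesh outside this core as in §6.5. We complete it by Lemma 2.

**Horizontal positions.** On the two outer sides of the quadrant $[0,R]^2$, write $X=(u,v)+\xi$. Here $\xi=O(1/R)$, and $\xi$ vanishes at the cell corners. Recall that $R$ is even. Extend $\xi$ by
$$\xi^1(u,v)=\frac vR\,\xi^1(u,R)+(-1)^u\frac uR\,\xi^1(R,v),\qquad
\xi^2(u,v)=\frac uR\,\xi^2(R,v)+(-1)^v\frac vR\,\xi^2(u,R).$$
Then $\xi=O(1/R)$, $\xi$ vanishes on the axes, and
$$\mu_1\partial_2\xi^1+\mu_2\partial_1\xi^2=O(R^{-2}).\tag{8}$$
Use $X$ as the horizontal position of $x$ at all vertices not on the outer sides.

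**The remaining data.** On the outer sides, the flags give $x$, $n$, $\rho=|x|^2/2$ and $d=n\cdot x$. Working inwards, planarity of the faces of $(x,\rho)$ determines the height and $\rho$. Parallelism then determines $(n,d)$.

Along each axis, both $x$ and $n$ lie in the corresponding vertical coordinate plane. So reflection extends the data to the whole core.

**Convexity.** For fixed $R$, everything depends continuously on $\delta$. It therefore suffices to check $\delta=0$. Then the mesh is planar, $n=e_3$ and $d=0$. The point $b(F)$ is the gradient of $\rho$ on $F$.

On each face write $\square X=\alpha\Delta_1X+\beta\Delta_2X$, now using the top and right edges. Then $\alpha,\beta=O(1/R)$. Planarity says that the operator $\square-\alpha\Delta_1-\beta\Delta_2$ annihilates $\rho$.

This operator also annihilates affine functions of $X$. So, to apply it to $|X|^2/2$, we may put the origin at the centre of the unperturbed square. The result is the left side of (8) plus $O(R^{-2})$. Hence $\tilde\rho=\rho-|X|^2/2$ vanishes on the outer sides and satisfies
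$$|\square\tilde\rho|\le\frac CR\big(|\Delta_1\tilde\rho|+|\Delta_2\tilde\rho|\big)+\frac C{R^2}.$$

Induction over the $2R$ antidiagonals gives $\Delta\tilde\rho=O(1/R)$ on all edges. Thus $b(F)\cdot\Delta X=\mu X\cdot\Delta X+O(1/R)$ on every edge of $F$. So $b(F)$ is within $O(1/R)$ of the centre of its square, and all primal and dual faces of this core are nearly squares.

Lemma 2, applied to the whole mesh, now gives a principal binet on $Q_N$ that $\varepsilon$-approximates $G$. It is circular-conical outside one patch, whose number of faces does not depend on $N$. ∎
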